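\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{#1}\par\nobreak\smallskip}

\title{\bfseries A Short Proof of the Monotonicity of Subtree Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s_k(G)$ count the $k$-vertex subtrees of a simple graph $G$ of order $n$.
Chen, Jin, Li, and Ma showed that $s_k(G)/s_k(K_n)$ is nonincreasing in $k$,
and deduced that $K_n$ is the only graph of order $n$ with maximum mean
subtree order. Their argument rests on a stochastic domination theorem for
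conditioned Galton--Watson trees. We prove both results by a short induction
in which a spanning tree is cut at one edge. No coupling is needed, and the
only result quoted is Cayley's formula.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $G$ be a finite simple graph with $n\ge1$ vertices. Any subgraph of $G$
that is a tree, induced or not, is called a \emph{subtree}. If $s_k(G)$ of
the subtrees have $k$ vertices, then the \emph{mean subtree order} of $G$ is
\[
  \mu(G)=\frac{\sum_{k=1}^n k\,s_k(G)}{\sum_{k=1}^n s_k(G)}.
\]

Jamison \cite{Jamison} introduced this mean for trees. Chin, Gordon, MacPhee,
and Vincent \cite{CGMV} studied it for general graphs and conjectured that it
grows whenever an edge is added to a connected graph. Cameron and Mol
\cite{CM} found counterexamples, which left open whether $K_n$ has the
largest mean. Cambie, Jooken, and Wagner \cite{CJW} reduced that question to
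a conjectured inequality between $s_{n-1}(G)$ and $s_n(G)$. Chen, Jin, Li,
and Ma \cite{CJLM} then settled both problems by proving that every $G$,
connected or not, satisfies
\begin{equation}\label{eq:chain}
  1=\frac{s_1(G)}{s_1(K_n)}\ge\frac{s_2(G)}{s_2(K_n)}
  \ge\cdots\ge\frac{s_n(G)}{s_n(K_n)}\ge0.
\end{equation}

That proof has several layers. Luczak and Winkler \cite[Thm.~4.1]{LW} showed
that uniform rooted subtrees of the infinite $d$-ary tree can be grown one
vertex at a time. Lyons, Peled, and Schramm \cite[Thm.~2.1]{LPS} let
$d\to\infty$ to obtain the same statement for conditioned
Poisson--Galton--Watson trees. Chen, Jin, Li, and Ma quote this theorem,
identify the conditioned trees with shapes of random labeled trees, and
restore the labels by counting automorphisms. Fleurat \cite{Fleurat} has
another proof of the growth theorem, which uses couplings of random
compositions and covers all log-concave offspring laws.

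Here we prove \eqref{eq:chain} without a growth theorem. We show by induction
that the spanning-tree density of a vertex set does not decrease, on average,
when a vertex other than a prescribed root is deleted. Cutting one edge at
the root writes this density as a weighted average over the orders $a$ and
$b$ of the two pieces. The coefficients are nonincreasing in $a$ and $b$
because $(1+1/j)^j$ increases with $j$. The averaged quantities are
nonincreasing in $a$ and $b$ by the induction hypothesis. Once the least of
these quantities is subtracted, the required inequality holds term by term.

The plan of splitting a tree at its root, treating the pieces inductively,
and comparing the distributions of their orders is due to Luczak and Winkler
and is developed further by Fleurat. Inequalities like those of
Lemma~\ref{lem:coefficients} are central to both works. Our simplification
has three sources. We cut off the branch that contains a marked vertex, so
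that both pieces are again arbitrary rooted labeled trees. We count inside
$G$ from the start, so that nothing has to be lifted. Finally, subtracting a
minimum takes the place of constructing a coupling. The averaging that leads
from vertex deletion to \eqref{eq:chain}, and the implication from
\eqref{eq:chain} to the bound on the mean, go back to \cite{CJW}; we include
both arguments.

\section{Spanning-Tree Densities and Notation}\label{sec:notation}

Fix a simple graph $G$ of order $n\ge1$. For a nonempty set
$S\subseteq V(G)$, let $\tau(S)$ be the number of subtrees of $G$ whose
vertex set is exactly $S$. We abbreviate $S\setminus\{v\}$ to $S-v$.
Cayley's formula \cite{Moon} states that there are $k^{k-2}$ trees on a
given set of $k\ge1$ vertices. Accordingly, the \emph{spanning-tree density}
of $S$ is
\[
  f(S)=\frac{\tau(S)}{|S|^{|S|-2}}\in[0,1].
\]
Since $s_k(K_n)=\binom nk k^{k-2}$, the ratios in \eqref{eq:chain} are
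average densities:
\begin{equation}\label{eq:q}
  q_k:=\frac{s_k(G)}{s_k(K_n)}=\binom nk^{-1}\sum_{|S|=k}f(S)
  \qquad(1\le k\le n).
\end{equation}
The letters $a$ and $b$ always denote positive integers.

\begin{definition}[Triples and their weights]\label{def:triple}
Let $r\in S\subseteq V(G)$ and $a+b\le|S|$. An \emph{$(a,b)$-triple} of
$(S,r)$ is a triple $(A,B,u)$ in which $A$ and $B$ are disjoint subsets of
$S$ with
\[
  |A|=a,\qquad |B|=b,\qquad r\in A,\qquad u\in B.
\]
Its \emph{weight} is $f(A)f(B)$ if $ru\in E(G)$, and $0$ otherwise. Let
$\varphi_{S,r}(a,b)$ be the average weight of all $(a,b)$-triples of $(S,r)$.
\end{definition}

\section{Cutting a Tree at Its Root}\label{sec:cutting}

Define
\begin{equation}\label{eq:p}
  p(a,b)=\frac{a^{a-1}}{a!}\cdot\frac{b^{b}}{b!}\cdot\frac{(k-2)!}{k^{k-2}},
  \qquad\text{where }k=a+b.
\end{equation}
For complete graphs, the next lemma is a classical recurrence for labeled
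trees and a case of Abel's identity.

\begin{lemma}[Cutting identity]\label{lem:cutting}
If $r\in S\subseteq V(G)$ and $|S|=k\ge2$, then
\begin{equation}\label{eq:cutting}
  f(S)=\sum_{a+b=k}p(a,b)\,\varphi_{S,r}(a,b).
\end{equation}
Moreover, $\sum_{a+b=k}p(a,b)=1$ for every $k\ge2$.
\end{lemma}

\begin{proof}
Count the pairs $(T,w)$ in which $T$ is a subtree of $G$ with vertex set $S$
and $w\in S-r$. Deleting the first edge $ru$ of the path from $r$ to $w$ in
$T$ leaves a tree on a set $A\ni r$ and a tree on $B=S\setminus A$, with
$u,w\in B$. Conversely, take a triple $(A,B,u)$ with $A\cup B=S$ and
$ru\in E(G)$. Any subtrees with vertex sets $A$ and $B$, together with any
$w\in B$, come from exactly one pair $(T,w)$. Such a triple therefore
accounts for
\[
  b\,\tau(A)\tau(B)=a^{a-2}b^{b-1}f(A)f(B)
\]
pairs, where $a=|A|$ and $b=|B|$. For $a+b=k$, the total number of
$(a,b)$-triples is $\binom{k-1}{b}b$. Hence
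\[
  (k-1)k^{k-2}f(S)
  =\sum_{a+b=k}\binom{k-1}{b}a^{a-2}b^{b}\,\varphi_{S,r}(a,b),
\]
and division by $(k-1)k^{k-2}$ gives \eqref{eq:cutting}. For the last
assertion, apply \eqref{eq:cutting} to $K_k$, where all densities and
weights equal $1$.
\end{proof}

\begin{lemma}[Monotonicity of the coefficients]\label{lem:coefficients}
The function $p(a,b)$ is nonincreasing in each variable.
\end{lemma}

\begin{proof}
The sequence $e_j=(1+1/j)^j$ is increasing, as the arithmetic--geometric mean
inequality shows when applied to $1$ and $j$ copies of $1+1/j$. With $k=a+b$,
formula \eqref{eq:p} gives
\[
  \frac{p(a+1,b)}{p(a,b)}
  =\frac{a}{a+1}\cdot\frac{e_a}{e_k}\cdot\frac{k^2-1}{k^2}<1,
  \qquad
  \frac{p(a,b+1)}{p(a,b)}
  =\frac{e_b}{e_k}\cdot\frac{k^2-1}{k^2}<1.\qedhere
\]
\end{proof}

\section{Vertex Deletion and Subtree Ratios}\label{sec:ratios}

\begin{proposition}[Deleting a nonroot vertex]\label{prop:deletion}
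If $r\in S\subseteq V(G)$ and $|S|=k+1\ge2$, then
\begin{equation}\label{eq:deletion}
  f(S)\le\frac1k\sum_{v\in S-r}f(S-v).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $k$, for all sets and roots at once. For $k=1$, the
claim is that $f(S)\le f(\{r\})=1$, which is clear. Let $k\ge2$ and write
$\varphi=\varphi_{S,r}$. This function is defined for $a+b\le k+1$.

\proofstep{Step 1: Expanding both sides.}
When $a+b=k$, each $(a,b)$-triple of $(S,r)$ omits exactly one vertex
$v\in S-r$. Those that omit $v$ are the $(a,b)$-triples of $(S-v,r)$, and
their number does not depend on $v$. Thus $\varphi(a,b)$ is the average of
$\varphi_{S-v,r}(a,b)$ over $v\in S-r$. By Lemma~\ref{lem:cutting}, applied
to $S$ and to each $S-v$, inequality \eqref{eq:deletion} is equivalent to
\begin{equation}\label{eq:goal}
  \sum_{a+b=k+1}p(a,b)\varphi(a,b)\le\sum_{a+b=k}p(a,b)\varphi(a,b).
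\end{equation}

\proofstep{Step 2: Monotonicity of $\varphi$.}
Let $a+b\le k$, and let $(A,B,u)$ be an $(a+1,b)$-triple. Since
$2\le|A|\le k$, the induction hypothesis applies to $A$ with root $r$. It
shows that the weight of $(A,B,u)$ is at most the average weight of the
triples $(A-v,B,u)$ with $v\in A-r$. As $(A,B,u)$ and $v$ vary, every
$(a,b)$-triple appears exactly $k+1-a-b$ times. Averaging gives
$\varphi(a+1,b)\le\varphi(a,b)$.

For an $(a,b+1)$-triple, apply the induction hypothesis instead to $B$ with
root $u$. The deleted vertex is never $u$, so the condition $ru\in E(G)$ is
unaffected. The same averaging gives $\varphi(a,b+1)\le\varphi(a,b)$.

\proofstep{Step 3: Subtracting the minimum.}
By Step~2, the minimum value $c$ of $\varphi$ is attained at some point
$(m,k+1-m)$ with $1\le m\le k$. Put
\[
  \psi(a,b)=p(a,b)\bigl(\varphi(a,b)-c\bigr).
\]
Both factors are nonnegative, and both are nonincreasing in each variable
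by Lemma~\ref{lem:coefficients} and Step~2. So $\psi$ is nonincreasing in
each variable. Since $\psi(m,k+1-m)=0$,
\begin{align*}
  \sum_{a=1}^{k}\psi(a,k+1-a)
  &\le\sum_{a=1}^{m-1}\psi(a,k-a)+\sum_{a=m+1}^{k}\psi(a-1,k+1-a)\\
  &=\sum_{a=1}^{k-1}\psi(a,k-a).
\end{align*}
By Lemma~\ref{lem:cutting}, the coefficients $p(a,b)$ sum to $1$ both over
$a+b=k+1$ and over $a+b=k$. Adding $c$ to each side therefore yields
\eqref{eq:goal}.
\end{proof}

We can now recover the main theorem of \cite{CJLM}.

\begin{theorem}[Monotonicity of subtree ratios]\label{thm:ratios}
Let $G$ be any simple graph of order $n\ge1$. The numbers
$q_k=s_k(G)/s_k(K_n)$ satisfy
\[
  1=q_1\ge q_2\ge\cdots\ge q_n\ge0.
\]
\end{theorem}

\begin{proof}
Clearly $q_1=1$ and $q_n\ge0$. For $1\le k<n$, average \eqref{eq:deletion}
over all pairs $(S,r)$ with $|S|=k+1$ and $r\in S$. Every $k$-subset of
$V(G)$ occurs as $S-v$ exactly $k(n-k)$ times, so \eqref{eq:q} gives
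$q_{k+1}\le q_k$.
\end{proof}

\section{The Largest Mean Subtree Order}\label{sec:mean}

The bound on the mean follows by a standard argument for Chebyshev's sum
inequality.

\begin{corollary}[Extremality of the complete graph]\label{cor:mean}
A simple graph $G$ of order $n\ge1$ satisfies $\mu(G)\le\mu(K_n)$, and the
inequality is strict exactly when $G$ is not complete.
\end{corollary}

\begin{proof}
Equality is trivial for complete $G$, so assume that an edge is missing. Then
$n\ge2$ and $q_2<1$. Put $M=\mu(K_n)$ and $m=\lceil M\rceil$; note that
$1<M\le n$ and $2\le m\le n$. Since $\sum_k(k-M)s_k(K_n)=0$,
\[
  \bigl(\mu(G)-M\bigr)\sum_{k=1}^n s_k(G)
  =\sum_{k=1}^n(k-M)(q_k-q_m)\,s_k(K_n).
\]
By Theorem~\ref{thm:ratios}, no term on the right is positive. The term with
$k=1$ is negative, because $M>1$ and $q_m\le q_2<q_1$. Hence $\mu(G)<M$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

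For $n\ge2$, the inequality $q_{n-1}\ge q_n$ reads
$s_{n-1}(G)\ge(1-1/n)^{n-3}s_n(G)$, which is the inequality conjectured in
\cite{CJW}. One may also keep the root $r$ fixed when averaging
\eqref{eq:deletion}. This shows that \eqref{eq:chain} remains true when only
the subtrees through a prescribed vertex are counted, in both $G$ and $K_n$.
Like the argument of \cite{CJLM}, ours does not decide the conjecture of
Cameron and Mol \cite{CM} that the mean subtree order of a connected
noncomplete graph can always be raised by adding a suitable edge.

\end{document}
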